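# Finding Shortest Words in the Grigorchuk Group is NP-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that it is NP-complete to decide whether a given element of the first Grigorchuk group is a product of at most $k$ of the standard generators $a,b,c,d$. The reduction is from completing partial Latin squares. By contrast, the word and conjugacy problems of this group can be solved in linear time. We first construct elements whose shortest words must use the letter $b$ a prescribed number of times in prescribed residue classes. We then combine polynomially many of these elements so that a shortest word must make the same choices in all of them.

## 1 Introduction

The first Grigorchuk group $G$ is generated by four involutions $a,b,c,d$ of the infinite binary tree. It is an infinite torsion group [8], and it was the first group shown to have intermediate growth [9]. Its recursive structure makes many algorithmic problems easy. The conjugacy problem can be solved in polynomial time [12], and even in linear time [13], as can the word problem and membership in any fixed finitely generated subgroup [17]. Known hard problems include subset sum [15] and the compressed word problem [3].

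Our subject is the *geodesic problem*: given a word, find a shortest word for the same element. Myasnikov, Roman'kov, Ushakov, and Vershik [14] studied this problem together with its decision version, and Elder and Rechnitzer [7] showed that the two are polynomially equivalent. The problem is solvable in polynomial time in every group of polynomial growth [14]. It is NP-hard in $\mathbb Z_2\wr\mathbb Z^2$ [16] and in free metabelian groups [14], which have exponential growth. For $G$, breadth-first search and Bartholdi's growth bound [1] give an algorithm with running time $\exp(O(n^{0.768}))$ on words of length $n$. To our knowledge, neither a polynomial-time algorithm nor NP-hardness was known. We prove that the decision version is NP-complete.

We build on several known techniques. The linear Schreier graph of $G$ is described in [4]. Its use to certify geodesics appears in work of Elder, Gutierrez, and Šunić and in Brönnimann's thesis [5]. Our counting argument is a variant of Bartholdi's weighted length inequality [1]. Our constructions use Lysenok's substitution [11] and a two-word analogue of a substitution of Bartholdi and Erschler [2].

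Section 2 defines the problem and collects the facts that we need about $G$. Section 3 turns Latin square completion into an arithmetic problem, Promise Distinct Differences. Section 4 constructs our main gadget, the tape. Section 5 combines tapes into a reduction and proves both of its directions, and Section 6 lists some remaining questions.

## 2 The Grigorchuk group and its geodesic problem

### 2.1 The group

Groups act on the right, and words are read from left to right. We use the same symbol for a word and for its value in $G$.

An automorphism of the rooted binary tree induces an automorphism, called a *section*, at each vertex. If it fixes both children of the root, we write it as the pair $(g_0,g_1)$ of its sections there. The generator $a$ swaps the two subtrees, so $a(g_0,g_1)a=(g_1,g_0)$. The other generators are
$$b=(a,c),\qquad c=(a,d),\qquad d=(1,b).$$

The set $V=\{1,b,c,d\}$ is a Klein four-group, whose elements we call *letters*. Let $\sigma$ be the automorphism $b\mapsto c\mapsto d\mapsto b$ of $V$. Put $\bar b=\bar c=a$ and $\bar d=\bar 1=1$. Then every letter $x$ satisfies
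$$x=(\bar x,\sigma x),\qquad axa=(\sigma x,\bar x).$$

Let $|g|$ be the length of a shortest word over $\{a,b,c,d\}$ with value $g$.

**Problem 1.** An instance of **Bounded Geodesic Length** consists of a word over $\{a,b,c,d\}$, with value $g\in G$, and an integer $k$. The question is whether $|g|\le k$.

Let $B$ and $K$ be the normal closures of $b$ and $(ab)^2$, respectively. We use the following standard facts [10, Chapter VIII].

* **(F1)** The groups $\langle a,d\rangle$ and $\langle a,c\rangle$ are dihedral of orders $8$ and $16$.
* **(F2)** The quotient map $G\to G/B$ restricts to an isomorphism on $\langle a,d\rangle$. Hence $\langle a,d\rangle\cap B=1$ and $\langle a,c\rangle\cap B=\{1,(ac)^4\}$.
* **(F3)** If $(g,1)\in G$, then $g\in B$.
* **(F4)** We have $B=K\sqcup Kb$. If $g,g'\in K$, then $(g,g')\in K$.

### 2.2 Notation

A *syllable word* is a word $w=x_0a\,x_1a\cdots x_{L-1}a$ with every $x_s\in V$. Its *size* is $\|w\|=L$, and $x_s$ is its letter at *index* $s$. The word is *clean* if none of its letters is $1$. For $x\in\{b,c,d\}$, let $N_x(w)$ be the number of indices whose letter lies in $\{1,x\}$.

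We write $g\approx w$ if $g=hwh^{-1}$ for some $h\in V\cup aV$. Note that $g\approx w$ implies $aga\approx w$.

### 2.3 The action on the integers

Let $v(r)$ be the $2$-adic valuation of an integer $r$. The *class* of $r\ne0$ is the letter $d$, $c$, or $b$ according as $v(r)\equiv0$, $1$, or $2\pmod 3$. Define
$$r\cdot a=1-r,\qquad r\cdot x=\begin{cases}r&\text{if $r=0$, or $x=1$, or $x$ is the class of $r$,}\\-r&\text{otherwise.}\end{cases}$$

The maps $\iota_0(r)=1-2r$ and $\iota_1(r)=2r$ identify the odd integers and the even integers with copies of $\mathbb Z$. In these coordinates, $a$ swaps the two copies and a letter $x$ acts as $(\bar x,\sigma x)$. So the formulas define an action of $G$, namely its action on the orbit of the ray $111\cdots$. The vertices at level $j$ correspond to the residue classes modulo $2^j$. In particular,
$$v(r\cdot g-r'\cdot g)=v(r-r').\tag{1}$$

A syllable $xa$ sends $r$ to $1-r$ if $x$ fixes $r$, and to $r+1$ otherwise.

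We also use the *height* $\xi(r)=|r-\tfrac12|$. The generator $a$ preserves heights. A letter that moves $r$ changes its height from one of $|r|\pm\frac12$ to the other, and we say that it *crosses* the integer $|r|$. Finally,
$$\xi(\iota_i(r))=2\xi(r)\pm\tfrac12.\tag{2}$$

### 2.4 Membership in NP

If $k$ is at least the length of the input word, the answer is "yes". Otherwise we guess a word of length at most $k$ and compare it with the input, using the polynomial-time algorithm for the word problem. Thus Bounded Geodesic Length is in NP.

## 3 Latin square variants

Colbourn [6] proved that the following problem is NP-complete.

**Problem 2.** An instance of **Latin Square Completion** is an $N\times N$ array in which some cells contain symbols from $\{1,\dots,N\}$, with no symbol repeated in a row or column. The question is whether the empty cells can be filled so that this remains true.

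We need an arithmetic version whose numbers are compatible with the classes of Section 2.3.

**Problem 3.** An instance of **Promise Distinct Differences** consists of an integer $2^J$ written in unary, with $J\equiv1\pmod3$, a multiple $m$ of $16$, and sets $A,A',D$ of positive multiples of $16$. The three sets have the same size $\mu$, where $1\le\mu<m/4$. The following are promised.

* **(P1)** $A\cup A'\subseteq[1,2^J)$, $D\subseteq[1,m]$, and $m+5<2^J$.
* **(P2)** The difference of two distinct elements of $A\cup\{0\}$, or of two distinct elements of $A'$, has valuation $\equiv1\pmod3$.
* **(P3)** If $\alpha\in A\cup\{0\}$ and $\beta\in A'$ satisfy $|\alpha-\beta|\le m+5$, then $\alpha\in A$ and $\alpha-\beta\in D$.

The question is whether there are bijections $\varphi:D\to A$ and $\varphi':D\to A'$ with $\varphi(i)-\varphi'(i)=i$ for all $i\in D$.

**Theorem 3.1.** *Promise Distinct Differences is NP-hard.*

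**Proof:** Given a partial Latin square, create one *tag* for each symbol and one for each filled cell, and number the tags starting from $1$. Each tag $\tau$ has a set $R_\tau$ of rows and a set $C_\tau$ of columns. For a symbol, these are the rows and columns in which it does not yet occur. For a filled cell, they consist of its own row and its own column. Then $|R_\tau|=|C_\tau|$ and $\sum_\tau|R_\tau|=N^2$.

Let $\nu$ be least with $2^\nu>N^2+N$, and put $P=8^\nu$. For $0\le z<2^\nu$, let $\langle z\rangle<P$ be the number whose base-$8$ digits are the binary digits of $z$. Set $2^J=16P^4$, $m=16P^2$, and
$$\begin{aligned}
A&=\{16(\langle\rho\rangle P+\langle\tau\rangle P^3):\ \tau\text{ a tag},\ \rho\in R_\tau\},\\
A'&=\{16(\langle\kappa\rangle+\langle\tau\rangle P^3):\ \tau\text{ a tag},\ \kappa\in C_\tau\},\\
D&=\{16(\langle\rho\rangle P-\langle\kappa\rangle):\ 1\le\rho,\kappa\le N\}.
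\end{aligned}$$
All of these numbers are polynomial in $N$, each set has $N^2$ elements, and (P1) holds.

Every element of $A\cup A'\cup\{0\}$ is $16$ times a number with base-$8$ digits in $\{0,1\}$. This gives (P2).

Regard $0$ as having tag $0$. If $\alpha$ and $\beta$ have different tags, then $|\alpha-\beta|\ge16P^3-16P^2>m+5$. If they have the same tag, then $\alpha-\beta$ is the element of $D$ that encodes the row of $\alpha$ and the column of $\beta$. This gives (P3).

It follows that a solution $(\varphi,\varphi')$ amounts to assigning a tag to each cell, so that each tag $\tau$ occurs exactly once in each row of $R_\tau$, exactly once in each column of $C_\tau$, and nowhere else. The tag of a filled cell must go to that cell. The rest of such an assignment is exactly a completion of the square. ∎

## 4 Tapes

Throughout this section, fix $J\ge4$ with $J\equiv1\pmod3$ and a positive multiple $m$ of $16$. Put $\mathcal J=\{1,4,7,\dots,J\}$.

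### 4.1 Schedules and tapes

**Definition 4.1.** A *schedule* consists of an interval $I=[q,q+n)$ of positive integers, with $q\equiv4$ and $n\equiv0\pmod{16}$, and *events* $p_1<\dots<p_m$ in $I$ such that:

* **(S1)** every $v(p_i)$ lies in $\{0\}\cup\mathcal J$;
* **(S2)** $p_i-p_{i-1}\ge2^{J+7}$ for $1\le i\le m$, where $p_0=q$, and $q+n-p_m\ge2^{J+12}(m+J)$;
* **(S3)** the gaps $p_2-p_1,\dots,p_m-p_{m-1}$ all have the same parity.

Let $k_j$ be the number of events of valuation $j$. Two schedules are *similar* if they have the same interval and the same numbers $k_j$, and their $i$th events are congruent modulo $4$ for every $i$.

**Definition 4.2.** A *tape* for a schedule is a syllable word $X=\prod_{p\in I}x_pa$, with the product taken in increasing order, of the following form. Every event has letter $b$. Every other position $p$ has letter $c$ if $v(p)\equiv0\pmod 3$ and letter $d$ otherwise, except that any positions with $v(p)\equiv2\pmod3$ may be *toggled* from $d$ to $c$.

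A tape is clean, and its letters $b$ are exactly at the events. Moreover, $x_p$ is never the class of $p$, so
$$q\cdot X=q+n.\tag{3}$$

The next theorem says that the toggles can hide where the events are, while the value of the tape still records how many there are of each valuation.

**Theorem 4.3.** *Given a schedule, we can compute in polynomial time a tape whose value $g$ has the following properties.*

1. *$g\in K$.*
2. *Every similar schedule has a tape with value $g$.*
3. *For each $j\in\mathcal J$, there is an integer $r$ with $v(r-q)=j$ such that at least $k_j$ integers of class $d$ and valuation greater than $j$ lie between $\xi(r)$ and $\xi(r\cdot g)$.*

We prove this in Sections 4.2 and 4.3. The consequence of property 3 is derived in Section 4.4.

### 4.2 Sections of a tape

For $j\ge0$, let $I_j=\{p:2^jp\in I\}=[q_j,q_j')$, so that $q_j=\lceil q/2^j\rceil$. Define
$$X_j=\prod_{p\in I_j}\sigma^j(x_{2^jp})\,a,\qquad S_j=\prod_{p\in I_j}\begin{cases}\sigma^{j+1}(x_{2^jp})&p\text{ odd},\\[2pt] \overline{\sigma^j(x_{2^jp})}&p\text{ even}.\end{cases}$$
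Since $x_{2^jp}$ is not the class of $2^jp$, the letter of $X_j$ at an odd $p$ is $b$ or $c$. Taking sections therefore gives
$$X_j=a^{q_j}\bigl(S_j,\ a^{q_j}X_{j+1}a^{q_j'}\bigr)a^{q_j'}.\tag{4}$$

By induction on $j$, the section of $X$ at the level-$j$ vertex containing $q$ has the form $a^{\varepsilon}X_ja^{\varepsilon'}$, where $a^{\varepsilon}$ carries the coordinate of $q$ to $q_j$. Consequently, $S_j$ is the section of $X$ at the vertex $\{r:v(r-q)=j\}$.

The factors of $S_j$ are as follows.

| $j\bmod3$ | factor at odd $p$ | factor at even $p$ |
|---|---|---|
| $0$ | $bd$ if $2^jp$ is an event, otherwise $d$ | $1$ if $x_{2^jp}=d$, otherwise $a$ |
| $1$ | $bc$ if $2^jp$ is an event, otherwise $c$ | $1$ if $x_{2^jp}=c$, otherwise $a$ |
| $2$ | $bd$ if $2^jp$ is toggled, otherwise $d$ | $1$ if $2^jp$ is an event, otherwise $a$ |

Let $Z_j$ be this product with the displayed letters $b$ omitted. It lies in $\langle a,c\rangle$ if $j\equiv1\pmod 3$, and in $\langle a,d\rangle$ otherwise. Then
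$$S_j=Y_jZ_j,$$
where each event or toggle of valuation $j$, in order, *contributes* one factor $hbh^{-1}$ to $Y_j$. Here $h$ is the part of $Z_j$ that precedes the event or toggle. For $j\equiv2\pmod3$, the factors of $Z_j$ depend only on the events.

We need three ways to adjust these products. A *window* is an interval of $I_j$ such that the corresponding part of the tape has no events and has not yet been toggled. Toggling $p\in I_j$ means toggling position $2^jp$ of the tape. Let $H=\langle a,cac\rangle$, a dihedral subgroup of index $2$ in $\langle a,c\rangle$.

**Lemma 4.4.** *Let $j\equiv1\pmod3$. By toggling some of the points $32z+2$, $32z+10$, and $32z+16$ of a window $[32z+1,32z+16]$, we can make the product of its factors in $Z_j$ equal any element of $H$.*

**Proof:** According to the table, the product is
$$(c\,a^{\varepsilon_1}c)(c\,a\,c)\,a\,(c\,a^{\varepsilon_2}c)(c\,a\,c)\,a^{\varepsilon_3}=(cac)^{\varepsilon_1+1}\,a\,(cac)^{\varepsilon_2+1}\,a^{\varepsilon_3}.$$
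The three toggles control $\varepsilon_1,\varepsilon_2,\varepsilon_3\in\{0,1\}$ independently. The involutions $cac$ and $a(cac)a$ generate a four-group in $H$ that does not contain $a$, so the eight products are distinct. ∎

**Lemma 4.5.** *Let $j\equiv2\pmod3$ and $h\in\langle a,d\rangle$. Among any four consecutive positions of valuation $j$ with no event between them, there is one whose toggle contributes $hbh^{-1}$ to $Y_j$.*

**Proof:** The four prefixes of $Z_j$ form a coset of $\langle da\rangle$. They therefore meet every left coset of $\langle d\rangle$, and $d$ commutes with $b$. ∎

**Lemma 4.6.** *Let $j\equiv1\pmod3$. Toggling both ends of a window $[64z+18,64z+34]$ multiplies $Z_j$ by $(ac)^4$ and leaves the values of $Y_{j+1}$ and $Z_{j+1}$ unchanged.*

**Proof:** The factors of $Z_j$ strictly inside the window are
$$c\cdot1\cdot c\cdot a\cdot c\cdot a\cdot c\cdot a\cdot c\cdot1\cdot c\cdot a\cdot c\cdot1\cdot c=acac.$$
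Both end factors change from $a$ to $1$, so the product over the window changes from $caca$ to $acac$. These differ by $(ac)^4$, which is central in $\langle a,c\rangle$.

In $S_{j+1}$, the two new letters $b$ are separated by $(da)^4=1$, so they cancel. ∎

### 4.3 Proof of Theorem 4.3

The positive integers of class $c$ divide the heights into consecutive blocks. The integers whose heights lie in one block form a single orbit of $\langle a,c\rangle$, and $b$ crosses every boundary between blocks. We can therefore compute a sequence $b_1,b_2,\dots$ of conjugates of $b$ by elements of $\langle a,c\rangle$ such that $1\cdot b_1\cdots b_i$ lies in the block just after the $i$th positive integer of class $c$. Fix this sequence.

We choose the toggles in four phases. Phases 1 and 2 are applied in the same way to the given schedule and to any similar schedule.

*Phase 1: fixing the contributions of the events.* Process the events from left to right, using toggles only in the gap just before the current event.

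Suppose the event is the $i$th event of valuation $j\in\mathcal J$. By (S2), the gap contains a window as in Lemma 4.4. We can thus make the prefix of $Z_j$ at the event equal any element of one of the two cosets $H$ and $Hc$. Since $c$ commutes with $b$, either coset provides every conjugate of $b$ by $\langle a,c\rangle$. We make the event contribute $b_i$.

Suppose instead that the event is odd. Positions $4z+1,\dots,4z+4$ together contribute to $Z_0$ a power of $a$, preceded by $dad$ if $4z+2$ is an event. The involutions $a$ and $dad$ commute. So the prefix of $Z_0$ at the current event is
$$(dad)^{\eta}a^{\varepsilon}\quad\text{or}\quad(dad)^{\eta}a^{\varepsilon}d,$$
where $\eta$ is the number of earlier events of valuation $1$. With at most one toggle of valuation $2$, we make $\varepsilon$ even. The event then contributes $(dad)^\eta\,b\,(dad)^\eta$. This contribution is the same for all similar schedules, because $\eta$ is determined by the residues of the events modulo $4$.

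Later toggles do not affect contributions that have already been fixed. Phase 1 uses at most $2m$ toggles of each valuation, and none of valuation greater than $J+4$.

*Phase 2: cancelling the contributions of the toggles.* For each $j\equiv2\pmod3$, the element $Y_j$ is now a product of at most $2m$ involutions. Use Lemma 4.5 to contribute the same involutions in reverse order, so that $Y_j=1$. The first $2^{J+8}m$ positions after $p_m$ suffice. The different valuations do not interfere, because $Z_j$ depends only on the events for these $j$.

Let $X$ be the resulting tape for the given schedule, and let $\tilde X$ be the resulting tape for a similar schedule. We now have $Y_j=\tilde Y_j$ in $G$ for every $j$.

*Phase 3: making the values equal.* We modify only $\tilde X$. The words $X_{J+5}$ and $\tilde X_{J+5}$ are identical. For $j=J+4,J+3,\dots,0$, suppose that $X_{j+1}=\tilde X_{j+1}$ in $G$. By (4) and (F3),
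$$Z_j^{-1}\tilde Z_j=S_j^{-1}\tilde S_j\in B.$$

If $j\not\equiv1\pmod3$, this element is trivial by (F2). If $j\equiv1\pmod3$, it is either $1$ or $(ac)^4$. In the latter case, apply Lemma 4.6 in a fresh window beyond the positions used in Phase 2. This corrects $\tilde Z_j$. It preserves the value of $\tilde X_{j+1}$, by (4), and the value of every $\tilde Y_i$. In all cases we obtain $X_j=\tilde X_j$.

At most $J$ windows are needed, and each fits into any stretch of $2^{J+10}$ positions. By (S2), there is room for them without using the last $16$ positions. At the end of this phase, $X=\tilde X$ in $G$.

*Phase 4: moving into $K$.* Modulo $B$, a syllable of $X$ equals $a$ at an event and $da$ elsewhere. Let $e_0,\dots,e_m$ be the lengths of the runs of non-events. Since $m$ is even, $X$ equals $(da)^e$ modulo $B$, where
$$e=e_0-e_1+\dots+e_m=n-m-2(e_1+e_3+\dots+e_{m-1}).$$
By (S3), the last sum has an even number of terms of the same parity. So $4\mid e$, and hence $X\in B$.

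We test whether $X\in K$ in the finite group $G/K$. If not, toggle the last position of valuation $2$ in both $X$ and $\tilde X$. The two tapes agree from that position on, so this multiplies both values on the right by the same conjugate of $b$. By (F4), the common value $g$ now lies in $K$. This proves properties 1 and 2.

For property 3, fix $j\in\mathcal J$. We have $S_j=b_1\cdots b_{k_j}Z_j$ with $Z_j\in\langle a,c\rangle$. Hence $k_j$ integers $p$ of class $c$ lie between $\xi(1)$ and $\xi(1\cdot S_j)$.

Let $r$ be the point with coordinate $1$ in the vertex $\{r:v(r-q)=j\}$. Then $r\cdot g$ has coordinate $1\cdot S_j$ in the image vertex. By (2), passing from a coordinate at level $j+1$ to the point itself multiplies the height by $2^{j+1}$, with error less than $2^j$. So each $2^{j+1}p$ lies between $\xi(r)$ and $\xi(r\cdot g)$. Its valuation exceeds $j$ and is divisible by $3$, as required. ∎

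### 4.4 A lower bound for tapes

The following lemma applies to every syllable word for the value of a tape, whether or not that word is itself a tape.

**Lemma 4.7.** *Let $g$ be as in Theorem 4.3, and suppose $g\approx w$. Then*
$$\|w\|\ge n\qquad\text{and}\qquad N_b(w)\ge\sum_{j\in\mathcal J}k_j-\frac{\|w\|-n}{2}.$$
*If $\|w\|=n$, then there is $\varepsilon\in\{0,1\}$ such that, for each $j\in\mathcal J$, at least $k_j$ indices $s$ of $w$ have letter $b$ and satisfy $v(q-\varepsilon+s)=j$.*

**Proof:** Write $g=hwh^{-1}$ with $h\in V\cup aV$, and put $L=\|w\|$. Let $r_s$ be the image of $q\cdot h$ under the first $s$ syllables of $w$. By (3), $r_L=(q+n)\cdot h$.

Both $q$ and $q+n$ are $4$ modulo $16$, so $h$ applies the same one of the maps $r\mapsto\pm r$ and $r\mapsto\pm(1-r)$ to both. Thus $r_0$ and $r_L$ have the same sign and parity, and $|r_L|=|r_0|+n$.

A syllable increases the absolute value by $1$ if the new point is positive, and decreases it by $1$ otherwise. So exactly $(L-n)/2$ of the terms $r_1,\dots,r_L$ are nonpositive. In particular, $L\ge n$.

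Call an index $s$ a *bounce* if $r_s$ is even and nonzero and the letter at index $s$ fixes it. If $r_s<0$, charge the bounce to the even negative term $r_s$, using $r_L$ in place of $r_0$. If $r_s>0$, charge it to the odd negative term $r_{s+1}=1-r_s$. No term is charged twice, so there are at most $(L-n)/2$ bounces.

Now fix $j\in\mathcal J$, and let $r$ be the point from property 3. By (1), both $r$ and $r\cdot g$ are $2$ modulo $4$ if $j=1$, and both are $4$ modulo $16$ if $j\ge4$. So when $h$ is applied to either point, it crosses no integer of valuation greater than $j$. Therefore the trajectory of $r\cdot h$ under $w$ crosses at least $k_j$ integers of class $d$ and valuation greater than $j$.

Suppose such a crossing happens at index $s$. The letter there is $b$ or $c$, and (1) gives $v(r_s)=j$. So $r_s$ is even and has class $c$. Hence either the letter is $b$, or $s$ is a bounce. The indices obtained for different $j$ are distinct, which proves the bound on $N_b(w)$.

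If $L=n$, there are no bounces and all $r_s$ are positive. Then $r_0=q-\varepsilon$ with $\varepsilon\in\{0,1\}$, and $r_s=q-\varepsilon+s$. This proves the last assertion. ∎

## 5 Bounded Geodesic Length is NP-complete

### 5.1 Reduction

Let $(2^J,m,A,A',D)$ be an instance of Promise Distinct Differences. Put $M=2^{J+8}$ and $n=2^{J+13}(m+J)$. For any bijections $\varphi:D\to A$ and $\varphi':D\to A'$, and for $1\le i\le m$, define
$$t_i=iM+\begin{cases}\varphi(i)&i\in D,\\2&i\notin D,\ 4\mid i,\\0&4\nmid i,\end{cases}\qquad\qquad t_i'=\begin{cases}iM+\varphi'(i)&i\in D,\\t_i-i&i\notin D.\end{cases}\tag{5}$$

For an integer $z$, write $Q_z=2^J-z$. We use two families of schedules.

* For $\alpha\in A\cup\{0\}$, the *row schedule* has interval $[Q_\alpha+4,\,Q_\alpha+4+n)$ and events $Q_\alpha+t_i$.
* For $\beta\in A'$, the *column schedule* has interval $[Q_\beta+4,\,Q_\beta+4+n-m)$ and events $Q_\beta+t_i'$.

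Condition (S1) follows from (P1) and (P2), and (S2) follows from the choice of $M$ and $n$. Condition (S3) holds because every $t_i$ is even and $t_i'\equiv i\pmod2$. Observe that
$$v(Q_z+t)=J\iff t\equiv z\pmod{2^{J+1}}.$$
The numbers of events of each valuation satisfy the following.

| schedule | $k_0$ | $k_1$ | $\sum_{j\ge4}k_j$ | $k_J$ |
|---|---|---|---|---|
| row, $\alpha\in A$ | $0$ | $m/4-\mu$ | $3m/4+\mu$ | $1$ |
| row, $\alpha=0$ | $0$ | $m/4-\mu$ | $3m/4+\mu$ | $3m/4$ |
| column | $m/2$ | $m/2-\mu$ | $\mu$ | $1$ |

Changing $\varphi$ and $\varphi'$ only permutes residues among the indices in $D$, so it replaces each schedule by a similar one. The reduction picks arbitrary bijections and applies Theorem 4.3. This gives elements $g_\alpha\in K$ for the row schedules and $g_\beta'\in K$ for the column schedules.

Take a complete binary tree of the least height $\Lambda$ that gives at least $\mu+1$ leaves. Label the leaves by pairs $(\alpha,\beta)$ so that every $\alpha\in A\cup\{0\}$ and every $\beta\in A'$ occurs. For $g\in K$, write $\hat g=(1,(1,g))$. Assign a *value* to each node as follows.

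* A leaf labeled $(\alpha,\beta)$ has value $(a\,g_\beta'\,a,\ g_\alpha)$.
* A node whose children have values $g'$ and $g$ has value $(a\,\hat g'\,a,\ \hat g)$.

All of these values lie in $K$ by (F4). Define
$$n_0=2n,\qquad n_{\ell+1}=8n_\ell+m.$$
The reduction outputs a word for the value $g_*$ of the root, together with $k=2n_\Lambda$.

It remains to explain how to write down such a word. Suppose we have a word for $g\in K$. Replace each $a$ by $aca$ and each letter $x$ by $\sigma^{-1}x$. The result has value $(f,g)$ with $f\in\langle a,d\rangle$. Since $(1,g)\in G$, facts (F3) and (F2) give $f=1$. We also have $(g',g)=a(1,g')a\,(1,g)$. So word lengths grow by a constant factor per level of the tree, which has $O(\log(\mu+1))$ levels. The reduction therefore runs in polynomial time.

### 5.2 Intuition

Each letter $b$ or $c$ of a word supplies an $a$ to one of its two sections. A letter $d$ supplies none, so it adds to the size of the word without adding to the size of either section.

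On the other hand, a section can contain a letter $b$ only if the word contains a $d$, and one $d$ can provide a $b$ to both sections at once. When both sections need $m$ letters $b$, the word is therefore shortest if they need them at matching times. The two extra levels in $\hat g$ turn a child's letters $d$ back into letters $b$, so this synchronization extends through the whole tree.

At a leaf, the column tape is shorter than the row tape by $m$, and it must fall behind by one step at each event. Thus the row tapes see the $i$th event at time $t_i$, and the column tapes see it at time $t_i-i$. The row tapes check that every element of $A$ occurs as a residue of some $t_i$. The column tapes check that every element of $A'$ occurs as a residue of some $t_i-i$. The differences of these residues are distinct because the indices $i$ are distinct.

### 5.3 Promise Distinct Differences solution → Bounded Geodesic Length solution

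Say that a letter $d$ of a syllable word is *flanked* if its two neighboring letters are $b$ and $c$, in either order. We give three ways to combine clean words.

**Lemma 5.1.** *Let $U$ and $T$ be clean words of sizes $n$ and $n-m$. Suppose their letters $b$ are exactly at the indices $u_i$ and $u_i-i$, respectively, for $1\le i\le m$, where both sequences are increasing. Then $(aTa,U)$ is the value of a clean word of size $2n$ whose letters $d$ are flanked and lie exactly at the indices $2u_i$.*

**Proof:** Let $y_0,\dots,y_{n-1}$ be the letters of $U$ with $\sigma^{-1}$ applied. Obtain $x_0,\dots,x_{n-1}$ from the letters of $T$ by replacing $c$ with $b$, replacing $d$ with $c$, and replacing $b$ with the two letters $b,c$. The $i$th such pair is $x_{u_i-1},x_{u_i}$. The word
$$\prod_s y_sa\,x_sa=\Bigl(\prod_s\bar y_s\,\sigma(x_s),\ \prod_s\sigma(y_s)\,\bar x_s\Bigr)$$
has second section $U$.

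In the first section, $\bar y_s=a$ unless $s$ is some $u_i$. At $s=u_i$, the two neighboring factors combine to give $\sigma(b)\sigma(c)=b$. So the first section is $aTa$. ∎

**Lemma 5.2.** *Let $U$ and $U'$ be clean words of the same size $L$, with their letters $b$ at the same indices $u_1<\dots<u_m$. Then $(aU'a,U)$ is the value of a clean word of size $2L+m$ whose letters $d$ are flanked and lie exactly at the indices $2u_i+i$.*

**Proof:** Read the letters $x_s$ of $U$ and $x_s'$ of $U'$ in order, and output a letter sequence as follows.

* If $x_s=x_s'=b$, output $b,d,c$.
* Otherwise, if an even number of letters $b$ of $U$ have been read, output $\sigma^{-1}x_s,\ \sigma^{-1}x_s'$.
* Otherwise, output $\sigma^{-1}x_s',\ \sigma^{-1}x_s$.

Let $R=\prod ax_s'$ and $R^*=\prod x_sa$, over the letters read so far. We claim that the syllable word produced so far has value $(R,R^*)$ in the even case and $(Ra,R^*a)a$ in the odd case.

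For an output of two letters, this follows from $x=(\bar x,\sigma x)$ and $axa=(\sigma x,\bar x)$. For an output of three letters, it follows from $badac=(aba,b)$, and the parity changes. Since $m$ is even, the final value is $(aU'a,U)$. ∎

**Lemma 5.3.** *Let $W$ be a clean word with value $g\in K$ and at least one flanked $d$. Let its letters $d$ be at the indices $s_i$. Then $\hat g$ is the value of a clean word of size $4\|W\|$ whose letters $b$ are exactly at the indices $4s_i$.*

**Proof:** Replace each syllable $xa$ of $W$ by $\sigma^{-1}(x)\,a\,b\,a$. The result has value $(f,g)$ with $f\in\langle a,c\rangle$. Since $(1,g)\in G$, facts (F3) and (F2) give $f\in\{1,(ac)^4\}$.

If $f\ne1$, first exchange the two neighbors of a flanked $d$ in $W$. This does not change $g$, because $badac=cadab=(aba,b)$. The contribution of the three syllables to $f$ changes between $cacac$ and $aca$, which differ by the central element $(ac)^4$. So we may assume that $f=1$.

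Next, replace each syllable $xa$ of the new word by $\sigma^{-1}(x)\,a\,c\,a$. The result has value $(f',(1,g))$ with $f'\in\langle a,d\rangle\cap B=1$. Altogether, a letter $x$ of $W$ has become the four letters $\sigma x,c,d,c$, and $\sigma x=b$ exactly when $x=d$. ∎

**Theorem 5.4.** *If the Promise Distinct Differences instance has a solution, then $|g_*|\le k$.*

**Proof:** Use a solution $(\varphi,\varphi')$ in (5). Then $t_i'=t_i-i$ for every $i$. By property 2 of Theorem 4.3, each $g_\alpha$ is the value of a tape with its letters $b$ at the indices $t_i-4$. Likewise, each $g_\beta'$ is the value of a tape with its letters $b$ at the indices $t_i-4-i$.

Lemma 5.1 gives every leaf a clean word of size $n_0$. These words all have their $m$ letters $d$ at the same indices, and these letters are flanked.

Suppose that the nodes of height $\ell$ have such words of size $n_\ell$. Applying Lemma 5.3 and then Lemma 5.2 gives such words of size $8n_\ell+m$ for the nodes of height $\ell+1$. At the root, we obtain a word with $n_\Lambda$ syllables, and hence with $k$ generators. ∎

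### 5.4 Bounded Geodesic Length solution → Promise Distinct Differences solution: proof outline

The remaining direction is the following.

**Theorem 5.5.** *If $|g_*|\le k$, then the Promise Distinct Differences instance has a solution.*

Assume that $|g_*|\le k$. A shortest word for $g_*$ has the form $y_0ay_1\cdots ay_L$ with $y_i\in V$ and $L\le n_\Lambda$. Conjugating by $y_L$ gives a syllable word $w_*$ with
$$g_*\approx w_*,\qquad\|w_*\|\le n_\Lambda.$$

The proof has four steps.

1. We split $w_*$ repeatedly, obtaining a word for every node and every tape.
2. A weighted count shows that every inequality in this process is an equality.
3. We deduce that all tapes see the same events, up to a small shift for each tape.
4. We eliminate the differences between the shifts and read off a solution.

### 5.5 Step 1: splitting a word

Let $w=x_0a\cdots x_{L-1}a$ with $L$ even, and let $\pi\in\{0,1\}$. In the section of $w$ at vertex $\pi$, index $s$ contributes $\bar x_s$ if $s\equiv\pi\pmod2$ and contributes $\sigma x_s$ otherwise.

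Call $s$ a *$\pi$-separator* if $s\equiv\pi\pmod2$ and $x_s\in\{b,c\}$. These are the indices that contribute an $a$. After multiplying adjacent letters, the section has the form $y_0ay_1\cdots ay_{L'}$, where $L'$ is the number of $\pi$-separators. Define
$$w^\pi=(y_{L'}y_0)a\,y_1a\cdots y_{L'-1}a.$$
The section equals $y_{L'}w^\pi y_{L'}$. We do not cancel anything when a letter of $w^\pi$ is $1$. The letters of $w^\pi$ correspond to the cyclic *segments* of $w$ between consecutive $\pi$-separators.

This definition assumes $L'\ge1$, which holds whenever we use it. Indeed, $L'=0$ would make the corresponding section of $hwh^{-1}$ have length at most $5$. Passing to sections never increases length. But every section that we follow has a tape value, or its conjugate by $a$, as an iterated section, and these are longer by (3).

**Lemma 5.6.** *If $(g_0,g_1)\approx w$, then $\|w\|$ is even, and $g_0$ and $g_1$ are related by $\approx$ to $w^0$ and $w^1$ in some order. Moreover:*

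1. *$\|w\|=\|w^0\|+\|w^1\|+N_d(w)$.*
2. *Every letter of $w^\pi$ in $\{1,b\}$ has a letter of $w$ in $\{1,d\}$ in its segment. In particular, $N_b(w^\pi)\le N_d(w)$.*
3. *Let $F$ be the number of indices $s\equiv\pi\pmod2$ with $x_s\in\{1,d\}$. Then $\|w\|=2\|w^\pi\|+2F$, and $N_{\sigma x}(w^\pi)\le N_x(w)+F$ for each $x\in\{b,c,d\}$.*

**Proof:** The word $w$ fixes the first level, so its size is even. The sections of a conjugator in $V\cup aV$ lie in $V\cup\{a\}$. Multiplying one of them on the right by $y_{L'}$ gives an element of $V\cup aV$. This proves the first assertion.

Every index with letter $b$ or $c$ is a separator for exactly one $\pi$, which gives part 1.

A segment with no letter in $\{1,d\}$ consists of a single index with letter $b$ or $c$. It produces the letter $c$ or $d$, which gives part 2.

For part 3, there are $\|w\|/2-F$ separators. At most $F$ segments contain more than one index. Each other segment produces the image under $\sigma$ of its only letter. ∎

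We apply the lemma recursively, starting from $w_*$.

Suppose a node of positive height has word $w$, and one of its children has value $g$. Three successive splittings give words $u$, $u'$, and $u''$ with
$$\hat g\approx u,\qquad(1,g)\approx u',\qquad g\approx u''.$$
The word $u''$ is the word of that child. Let $F$ and $F'$ be the quantities from part 3 for the steps $u\to u'$ and $u'\to u''$. Then
$$\|u\|=4\|u''\|+2F+4F',\qquad N_d(u'')\le N_c(u')+F'\le N_b(u)+F+F'.\tag{6}$$

At a leaf labeled $(\alpha,\beta)$, one splitting gives a *row word* $u$ with $g_\alpha\approx u$ and a *column word* $u^*$ with $g_\beta'\approx u^*$.

### 5.6 Step 2: a counting argument

**Lemma 5.7.** *Let $w$ be the word of a node of height $\ell$, and let $0\le e<1$. Then*
$$\|w\|+eN_d(w)\ge n_\ell+em.\tag{7}$$
*If equality holds, then $N_d(w)=m$, and the following statements hold.*

* *If $\ell=0$, then $\|u\|=n$, $N_b(u)=m$, and $\|u^*\|=n-m$.*
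* *If $\ell>0$, then for each child we have $F=F'=0$ and $N_b(u)=N_c(u')=N_d(u'')=m$. Also, $u''$ attains equality in (7) with weight $(1+e)/8$.*

**Proof:** We use induction on $\ell$.

Let $\ell=0$. A row schedule has $\sum_{j\in\mathcal J}k_j=m$. Lemmas 5.6 and 4.7 give
$$\begin{aligned}
\|w\|+eN_d(w)&=\|u\|+\|u^*\|+(1+e)N_d(w)\\
&\ge\|u\|+(1+e)N_b(u)+\|u^*\|\\
&\ge n+(1+e)m+\tfrac{1-e}{2}\bigl(\|u\|-n\bigr)+(n-m)\\
&\ge2n+em.
\end{aligned}$$
Equality throughout gives the stated conditions.

Let $\ell>0$, and put $\lambda=(1+e)/2<1$. For each child, (6) and the induction hypothesis give
$$\begin{aligned}
\|u\|+\lambda N_d(w)&\ge\|u\|+\lambda N_b(u)\\
&\ge4\Bigl(\|u''\|+\tfrac\lambda4N_d(u'')\Bigr)+(2-\lambda)F+(4-\lambda)F'\\
&\ge4n_{\ell-1}+\lambda m.
\end{aligned}$$
Now add these inequalities for the two children. By part 1 of Lemma 5.6, the left side is $\|w\|+eN_d(w)$. The right side is $8n_{\ell-1}+(1+e)m=n_\ell+em$.

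Equality forces $F=F'=0$, equality for both children, and equality in (6). It also forces $N_d(w)=N_b(u)=N_d(u'')=m$. ∎

Since $\|w_*\|\le n_\Lambda$, equality holds at the root with $e=0$. The equality conditions therefore hold at every node.

### 5.7 Step 3: synchronizing the tapes

Call an index *marked* if its letter lies in the following set:

* $\{1,d\}$, for the word of a node;
* $\{1,b\}$, for a word $u$ or $u^*$;
* $\{1,c\}$, for a word $u'$.

Extend all words periodically, so that their indices range over $\mathbb Z$. For a splitting $w\to w^\pi$, let $f(s)$ be the number of $\pi$-separators in $[0,s)$. Extend this by $f(s+\|w\|)=f(s)+\|w^\pi\|$. Then $f$ is nondecreasing, $f(0)=0$, and a non-separator $s$ belongs to the segment that produces the letter at index $f(s)$.

Step 2 has three consequences.

* In a splitting $w\to u$ of a node word, $f$ is a bijection between the marked indices. This follows from part 2 of Lemma 5.6 and $N_b(u)=N_d(w)$.
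* In a splitting $w\to u^*$ at a leaf, every marked index of $u^*$ is the image of a marked index of $w$.
* In the splittings $u\to u'\to u''$, we have $F=F'=0$, and the number of marked indices is preserved. So at each of these steps, all marked indices have the parity opposite to $\pi$, and $f(s)=\lceil s/2\rceil$ maps them bijectively to the next marked indices. In particular, the marked indices of such a word $u$ are all congruent modulo $4$.

List the marked indices of $w_*$ as $\dots<s_0<0\le s_1<s_2<\cdots$. Transport this sequence to every other word by the maps $f$. In each word we then have $s_0\le0\le s_1$, and $s_{i+m}-s_i$ is the size of the word.

**Lemma 5.8.** *All row words have the same gaps $s_{i+1}-s_i$. In every column word, each gap is exactly one less. The values of $s_1$ in any two row or column words differ by at most $3$.*

**Proof:** Consider a gap $\Delta=s_{i+1}-s_i$ in a node word $w$. The $\Delta-1$ indices strictly inside it are alternately $0$-separators and $1$-separators. So the corresponding gaps in $w^0$ and $w^1$ have sum $\Delta-1$ and differ by at most $1$.

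At a node of positive height, both of these gaps are multiples of $4$, so they are equal. Both children therefore have gap $(\Delta-1)/8$. By induction from the root, all leaves have the same gaps.

At a leaf, the $m$ gaps in one period sum to $n$ in the row word and to $n-m$ in the column word. Corresponding gaps differ by at most $1$. Hence each row gap is $\Delta/2$ and each column gap is $\Delta/2-1$.

Finally, every splitting satisfies $|f(s_1)-s_1/2|\le1$. For a node word, this holds because $[0,s_1)$ contains no marked index except possibly $0$. For the other splittings, $f(s_1)=\lceil s_1/2\rceil$.

Each row or column word is obtained from $w_*$ by $3\Lambda+1$ splittings. So its value of $s_1$ differs from $2^{-(3\Lambda+1)}$ times the value in $w_*$ by less than $1+\frac12+\frac14+\dots=2$. Any two such integers differ by at most $3$. ∎

By Step 2, the last assertion of Lemma 4.7 applies to every row and column word. Fix one row word, with its value of $\varepsilon$, and put
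$$\theta_i=4-\varepsilon+s_i\qquad(1\le i\le m).$$

**Corollary 5.9.** *The following hold, where $k_j$ refers in each case to the schedule in question.*

* *For each row word, with label $\alpha$, there is $\delta\in[-4,4]$ such that, for every $j\in\mathcal J$, at least $k_j$ indices $i\in[1,m]$ satisfy $v(Q_\alpha+\theta_i+\delta)=j$. For the fixed row word, $\delta=0$.*
* *For each column word, with label $\beta$, there is $\gamma\in[-3,5]$ such that, for every $j\in\mathcal J$, at least $k_j$ indices $i\in[1,m]$ satisfy $v(Q_\beta+\theta_i-i+\gamma)=j$.*

**Proof:** Every index $s$ counted in Lemma 4.7 is marked. It is not $0$, because $q$ and $q-1$ have valuations $2$ and $0$. Thus it lies strictly between $0$ and the size of the word, and so equals $s_i$ for some $1\le i\le m$.

Now substitute $q=Q_\alpha+4$ or $q=Q_\beta+4$ and apply Lemma 5.8. The difference in $s_1$ contributes at most $3$ to the shift, and the difference in $\varepsilon$ contributes at most $1$. In a column word, the shorter gaps contribute a further $-(i-1)$. ∎

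### 5.8 Step 4: recovering a solution

Call an index $i\in[1,m]$ *shallow* if $\theta_i\equiv2\pmod4$, and *deep* if $\theta_i\equiv0\pmod{16}$. Recall that all $Q_\alpha$ and $Q_\beta$ are multiples of $16$.

**Lemma 5.10.** *Exactly $m/4-\mu$ indices are shallow, and all others are deep. For each deep $i$, the number $\theta_i$ is congruent modulo $2^{J+1}$ to an element of $A\cup\{0\}$. Each element of $A$ occurs in this way exactly once.*

**Proof:** The numbers $k_j$ of a row schedule sum to $m$, so the lower bounds in Corollary 5.9 are exact for row words. Applied to the fixed row word, this proves the first sentence.

For any row word, more than half of the indices satisfy $\theta_i+\delta\equiv0\pmod{16}$. More than half are also deep, so some index has both properties. Thus $16\mid\delta$, and hence $\delta=0$.

Taking $j=J$ now shows that each $\alpha\in A$ occurs exactly once as a residue modulo $2^{J+1}$, and that $0$ occurs exactly $3m/4$ times. These account for all $3m/4+\mu$ deep indices. ∎

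**Lemma 5.11.** *All column words have the same $\gamma$. For each $\beta\in A'$, there is a deep index $i$ with $\theta_i-i+\gamma\equiv\beta\pmod{2^{J+1}}$.*

**Proof:** Fix a column word. Every $\theta_i$ is even, so exactly $m/2$ of the numbers $\theta_i-i+\gamma$ are even. By Corollary 5.9, at least $m/2-\mu$ of them are $2$ modulo $4$, and at least $\mu$ are $0$ modulo $16$. Therefore the set
$$E=\{i\in[1,m]:\theta_i-i+\gamma\equiv0\pmod4\}$$
has exactly $\mu$ elements, and each of them satisfies this congruence modulo $16$.

There are $m/4$ indices $i\equiv\gamma\pmod4$. At most $m/4-\mu$ of them are shallow, and every deep one belongs to $E$. It follows that all shallow indices are congruent to $\gamma$ modulo $4$, and that $E$ consists exactly of the deep indices congruent to $\gamma$ modulo $4$.

Shallow indices exist because $\mu<m/4$. So $\gamma\bmod4$ does not depend on the column word, and neither does the nonempty set $E$. Any $i\in E$ satisfies $i\equiv\gamma\pmod{16}$. Since $\gamma\in[-3,5]$, the number $\gamma$ itself does not depend on the column word.

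Finally, a column schedule has $k_J=1$, which gives an index $i$ with the required congruence. Since $16\mid\beta$, this index lies in $E$ and is deep. ∎

**Proof of Theorem 5.5:** For each $\beta\in A'$, choose an index $i(\beta)$ as in Lemma 5.11. Distinct elements $\beta$ receive distinct indices, because they are distinct modulo $2^{J+1}$.

By Lemma 5.10, there is $\alpha(\beta)\in A\cup\{0\}$ congruent to $\theta_{i(\beta)}$ modulo $2^{J+1}$. Then
$$\alpha(\beta)-\beta\equiv i(\beta)-\gamma\pmod{2^{J+1}}.$$
By (P1), both sides have absolute value less than $2^J$, so they are equal. In particular, $|\alpha(\beta)-\beta|\le m+5$. Promise (P3) now gives $\alpha(\beta)\in A$ and $\alpha(\beta)-\beta\in D$.

The elements $\alpha(\beta)$ are distinct by the last sentence of Lemma 5.10. The differences $\alpha(\beta)-\beta=i(\beta)-\gamma$ are distinct as well. Since $|A|=|A'|=|D|$, the assignments
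$$\varphi\bigl(\alpha(\beta)-\beta\bigr)=\alpha(\beta),\qquad\varphi'\bigl(\alpha(\beta)-\beta\bigr)=\beta$$
define bijections that solve the instance. ∎

### 5.9 Conclusion

By Theorems 5.4 and 5.5, the reduction of Section 5.1 is correct. Combining it with Theorem 3.1 and Section 2.4 gives our main result.

**Theorem 5.12.** *Bounded Geodesic Length in the first Grigorchuk group, with the generating set $\{a,b,c,d\}$, is NP-complete. Consequently, computing the length of an element and finding a shortest word for it are both NP-hard.*

## 6 Future work

Our lower bounds use exact counts of the standard generators, so they do not immediately carry over to other generating sets. Is the problem NP-complete for every finite generating set of $G$? This would follow if $|g|$ were NP-hard to approximate within every constant factor, since changing generators distorts lengths by a bounded factor. Our reduction gives no such gap, and a constant-factor approximation algorithm would also be of interest.

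A related question is whether recognizing geodesic words in $G$ is coNP-complete. The words output by our reduction are not designed to be close to geodesic, so this does not follow from our proof.

Finally, it would be natural to study other self-similar groups, such as the Gupta–Sidki groups and the Basilica group. The synchronization argument depends on a single generator serving both sections at once, and it may have counterparts in those groups.
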